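# Multivariable adjunctions and mates for ∞-categories: existence, uniqueness and a universal property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Gurski and Riehl showed that multivariable adjunctions and their mates form a cyclic double multicategory. We prove this for ∞-categories, with coherent actions of the full symmetric groups. The resulting structure classifies cocartesian fibrations of cyclic ∞-operads. We also prove a converse: cyclic symmetry forces the existence of adjoints, and mates give the only possible cyclic structure, up to a contractible space of choices. As applications, we classify the cyclic structures on a symmetric monoidal ∞-category and obtain a version of the theorem in every symmetric monoidal (∞,2)-category.

## 1. Introduction

### Previous results

The main theorem of Cheng, Gurski and Riehl [CGR] says that categories, functors, multivariable adjunctions and natural transformations form a category object in non-symmetric cyclic multicategories. The cyclic action is the mates correspondence. The strongest related results I know are the following.

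* Shulman [Sh] gave a symmetric, polycategorical version and embedded it in a Chu construction. Blanco and Zeilberger [BZ] showed that multivariable adjunctions classify bifibrations of polycategories. They recovered the description of ∗-autonomous categories as Frobenius pseudomonoids, due to Day, Street and Shulman; see [Str], and [MW] for a cyclic operadic analogue. These results concern ordinary categories.
* Haugseng, Hebestreit, Linskens and Nuiten [HHLN] built a coherent calculus of mates for parametrised adjunctions of ∞-categories. Abellán, Gagna and Haugseng [AGH] extended it to arbitrary (∞,2)-categories. These calculi pass to adjoints in one chosen variable. They do not give the cyclic structure relating all choices of variable to composition.
* Doherty and Hackney [DH] developed the homotopy theory of cyclic ∞-operads. In work announced in [Ste], Barkan and Steinebrunner attach a cyclic ∞-operad to the dualizable objects of a symmetric monoidal ∞-category, and describe cyclic ∞-operads by right modules. For the latter idea see also [ACP, §6].

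### New results

Let $\Omega$ and $\Upsilon$ be the categories of rooted and unrooted trees, and let $u:\Omega\to\Upsilon$ forget the root. A *double ∞-operad* is a functor $\mathbb X:\Omega^{op}\to\widehat{\mathrm{Cat}}$ such that each presheaf $\mathbb X_k=\mathrm{Map}([k],\mathbb X(-))$ is an ∞-operad. Replacing $\Omega$ by $\Upsilon$ defines *cyclic double ∞-operads*. These are category objects in cyclic ∞-operads, as in [CGR]. A *cyclic structure* on a presheaf $\mathbb X$ on $\Omega$ is a presheaf $\mathbb Y$ on $\Upsilon$ with an equivalence $u^*\mathbb Y\simeq\mathbb X$.

Let $\mathbb L$ be the double ∞-operad of ∞-categories, functors, functors of several variables, and lax squares. Let $\mathbb A\subset\mathbb L$ be the full part on those multifunctors that have a right adjoint in each variable separately. Both are constructed in §3.

**Theorem A (existence).** *There is a cyclic double ∞-operad $\mathbb M$ with $u^*\mathbb M\simeq\mathbb A$. Its involution is $A\mapsto A^{op}$. The group $\Sigma_{n+1}$ acts on $n$-variable adjunctions by passing to adjoints, and on 2-cells by taking mates. On ordinary categories its cells, compositions and cyclic action are those of [CGR].*

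For a cyclic ∞-operad $B$, let $\mathrm{Fib}(B)$ be the full subcategory of cyclic ∞-operads $E$ over $B$ for which $u^*E\to u^*B$ is a cocartesian fibration. For any presheaf $B$ on $\Upsilon$ put $\mathbb M(B)=\lim_{T\to B}\mathbb M(T)$, so that $\mathrm{Map}([k],\mathbb M(B))=\mathrm{Map}(B,\mathbb M_k)$.

**Theorem B (universal property).** *There is an equivalence $\mathbb M(B)\simeq\mathrm{Fib}(B)$, natural in the cyclic ∞-operad $B$.*

**Theorem C (maximality and uniqueness).** *Let $\mathbb F\subset\mathbb L$ be a full subfunctor containing the terminal object of each $\mathbb L(T)$. The space of cyclic structures on $\mathbb F$ is contractible if $\mathbb F=u^*\mathbb F'$ for a full subfunctor $\mathbb F'\subset\mathbb M$. Otherwise it is empty. The same holds with planar trees in place of trees.*

Thus $\mathbb A$ is the largest such $\mathbb F$ with a cyclic structure, and its cyclic structure is unique. The planar case, restricted to ordinary categories, shows that the cyclic structure of [CGR] is unique up to unique equivalence.

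Call an object $D$ of a symmetric monoidal ∞-category $C$ *dualizing* if $C$ is closed and $[-,D]:C^{op}\to C$ is an equivalence. Let $\mathrm{GV}$ be the ∞-category of such pairs $(C,D)$. Its morphisms are lax symmetric monoidal functors $H$ with a map $HD\to D'$ such that all the induced maps $H[a,D]\to[Ha,D']$ are equivalences.

**Theorem D.** *There is an equivalence $\mathbb M(*)\simeq\mathrm{GV}$. Consequently, the space of cyclic structures on the ∞-operad underlying a symmetric monoidal ∞-category $C$ is the space of dualizing objects of $C$.*

**Theorem E.** *Every symmetric monoidal (∞,2)-category $\mathcal K$ gives a cyclic double ∞-operad with the following cells.*

* *The 0-cells are the dualizable objects.*
* *The horizontal 1-cells are the 1-morphisms having right adjoints.*
* *The vertical 1-cells are the $F:A_1\otimes\dots\otimes A_n\to A_0^\vee$ all of whose $n+1$ transposes $\bigotimes_{j\ne i}A_j\to A_i^\vee$ have right adjoints.*
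* *The 2-cells are all 2-morphisms $H\circ F\Rightarrow F'\circ(H_1\otimes\dots\otimes H_n)$.*

*The involution is duality, and the symmetric groups act by transposition.*

To my knowledge these five theorems are new, and Theorem C is new even for ordinary categories. All statements are homotopy invariant, so the strict structure of [CGR] is recovered up to coherent isomorphism. As in [CGR], every operation has at least one leg.

## 2. Conventions and cited results

We write $\mathcal P(\mathcal I)$ for presheaves of spaces, and $\mathrm{Cat}$ and $\widehat{\mathrm{Cat}}$ for small and large ∞-categories. Statements about presheaves apply equally to large presheaves. For maps $E\to B\leftarrow T$ we write $E_T=E\times_BT$. We use *descent* [HTT, §6.1.3]:
$$\mathcal P(\mathcal I)_{/B}\simeq\mathcal P(\mathcal I_{/B})\simeq\lim_{i\to B}\mathcal P(\mathcal I_{/i}).$$
Applied levelwise, the second equivalence also holds for presheaves of ∞-categories.

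### Trees

We follow [DH]. A *tree* is a finite connected acyclic graph with loose ends, called *legs*, and with at least one leg. The edge $\eta$ has two legs and no vertices. The star $\star_I$ has one vertex and a nonempty set $I$ of legs. A *subtree* is an edge, or a nonempty connected set of vertices with all their incident edges.

A tree freely generates a cyclic operad, whose colours are its oriented edges and whose operations are its subtrees. Morphisms of $\Upsilon$ are maps of these cyclic operads.

Let $R(T)$ be the set of orientations of $T$ in which each vertex has exactly one outgoing edge. Such an orientation is the same as a choice of root leg. The functor $u$ is a discrete fibration [DH, Proposition 4.12], and identifies $\Omega$ with $\Upsilon_{/R}$. So $\mathcal P(\Omega)=\mathcal P(\Upsilon)_{/R}$ and $u^*X=X\times R$. Each root $r$ of $T$ therefore gives an equivalence
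$$\mathcal P(\Upsilon)_{/T}\simeq\mathcal P(\Omega)_{/(T,r)},\qquad E\mapsto E_r=u^*E\times_{u^*T}(T,r),\tag{1}$$
compatible with pullback along maps of rooted trees. In particular, faces, degeneracies and horns in $\Upsilon$ behave as they do in $\Omega$ [HeM, Chapter 3].

### ∞-operads

In either $\mathcal P(\Omega)$ or $\mathcal P(\Upsilon)$, the *generating maps* are the following:

* the Segal cores $\mathrm{Sc}(T)\to T$ for $T\neq\eta$, where $\mathrm{Sc}(T)$ is the union of the stars of the vertices;
* the map $J\to\eta$, where $J$ is the nerve of the free isomorphism.

Presheaves local for these maps are called *∞-operads* and *cyclic ∞-operads* respectively. The generating maps do not depend on a root, so $X$ is a cyclic ∞-operad if and only if $u^*X$ is an ∞-operad. Trees are local, being nerves of ordinary (cyclic) operads with no nontrivial isomorphisms.

We use four standard results.

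**(F1)** These ∞-operads are equivalent to Lurie's, by $O\mapsto(T\mapsto\mathrm{Map}(T,O))$ [HiM]. They are local for inner horn inclusions [CM, §5].

**(F2)** The space of cocartesian fibrations of ∞-operads $E\to B$ is $\mathrm{Map}(B,\mathrm{Cat}^\times)$, naturally in $B$ [HA, §§2.4.1–2.4.2].

**(F3)** If $E\to B$ is a cocartesian fibration and $E'\to B$ is a map of ∞-operads, then the functor $O\mapsto\mathrm{Map}_{/B}(O\times_BE,E')$ is represented by an ∞-operad over $B$. This is the Day convolution [HA, §2.2.6].

**(F4)** For an ∞-category $A$, the last-vertex functor $\Delta_{/A}\to A$ is the localization at the maps preserving the last vertex, naturally in $A$ [Ha, §2].

We also recall the criterion for a map $p:E\to B$ of ∞-operads to be a cocartesian fibration. Each operation of $B$, with given lifts $\vec a$ of its inputs, must have a lift $f:\vec a\to b$ such that, for all colours $\vec c,d$, composition with $f$ gives a pullback square
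$$\begin{array}{ccc}E(b,\vec c;d)&\to&E(\vec a,\vec c;d)\\ \downarrow&&\downarrow\\ B(pb,p\vec c;pd)&\to&B(p\vec a,p\vec c;pd).\end{array}\tag{2}$$
In Lurie's model this says that all the maps $f\oplus\mathrm{id}$ are cocartesian. Active maps are composites of maps of this form, and inert maps always have cocartesian lifts.

**Lemma 1.** *(a) Let $E\to B$ be a map in $\mathcal P(\Omega)$ or $\mathcal P(\Upsilon)$, with $B$ local. Then $E$ is local if and only if $E_T$ is local for every tree $T\to B$.*

*(b) In (1), $E$ is a cyclic ∞-operad if and only if $E_r$ is an ∞-operad.*

*Proof.* Every generating map $K\to S$ has a tree as its target. Taking fibres over $\mathrm{Map}(S,B)\simeq\mathrm{Map}(K,B)$ shows that $E$ is local if and only if
$$\mathrm{Map}_{/B}(S,E)\to\mathrm{Map}_{/B}(K,E)$$
is an equivalence for every generating map and every $S\to B$. This condition depends only on $E_S\to S$, which proves (a). The equivalence (1) matches the generating maps over $T$ with those over $(T,r)$, which proves (b). ∎

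## 3. The construction

For a rooted tree $T$, let $\mathbb L(T)\subset\mathcal P(\Omega)_{/T}$ be the *full* subcategory of cocartesian fibrations of ∞-operads. It is functorial in $T$ by pullback.

By (F2), an object of $\mathbb L(T)$ consists of an ∞-category $A_e$ for each edge and a multifunctor $F_v$ for each vertex. We write $F_U$ for the composite over a subtree $U$. A morphism consists of functors $H_e$ and comparison maps $F'_U(H\vec a)\to HF_U(\vec a)$. These are obtained by factoring the image of a cocartesian operation through a cocartesian operation, so they compose by pasting in both directions.

**Lemma 2.** *(a) $\mathbb L$ is a double ∞-operad, and $\mathbb L_0\simeq\mathrm{Cat}^\times$.*

*(b) Let $B$ be an ∞-operad. A map $E\to B$ in $\mathcal P(\Omega)$ is a cocartesian fibration of ∞-operads if and only if $E_T\in\mathbb L(T)$ for all $T\to B$.*

*Proof.* (a) The description of $\mathbb L_0$ follows from (F1) and (F2). The pullback of $\mathbb L_1\to\mathbb L_0\times\mathbb L_0$ along $(E,E'):T\to\mathbb L_0\times\mathbb L_0$ is the presheaf
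$$(S\to T)\mapsto\mathrm{Map}_{/T}(S\times_TE,E').$$
It is an ∞-operad by (F3). So $\mathbb L_1$ is an ∞-operad by Lemma 1(a). Hence so is $\mathbb L_k=\mathbb L_1\times_{\mathbb L_0}\dots\times_{\mathbb L_0}\mathbb L_1$.

(b) By descent, the space of maps satisfying the second condition is $\lim_{T\to B}\mathbb L_0(T)=\mathrm{Map}(B,\mathrm{Cat}^\times)$. By the naturality in (F2), the inclusion of the space of cocartesian fibrations into it is an equivalence. ∎

Multifunctors with a right adjoint in each variable include the equivalences and are closed under composition and permutation. They therefore form a suboperad $\mathbb A_0\subset\mathbb L_0$. Let $\mathbb A(T)\subset\mathbb L(T)$ be the corresponding full subcategories. Then $\mathbb A$ is a double ∞-operad, since $\mathbb A_k=\mathbb L_k\times_{\mathbb L_0^{k+1}}\mathbb A_0^{k+1}$.

**Definition.** For an unrooted tree $T$, put $\mathbb M(T)=\mathrm{Fib}(T)$. This is functorial in $T$ by pullback.

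No root appears in this definition, so the symmetries are coherent by construction. The next proposition identifies what has been defined.

**Proposition 3 (rerooting).** *Let $r$ be any root of $T$, and let $E\in\mathcal P(\Upsilon)_{/T}$. Then $E\in\mathbb M(T)$ if and only if $E_r\in\mathbb A(T,r)$.*

*Proof.* By Lemma 1(b) we may assume that $E$ is a cyclic ∞-operad. We first express the criterion (2) without reference to a root.

A *colour* over an edge $e$ is a section of $E$ over $e$. A subtree $U$ determines a map to $T$ from the star with the same legs. Given colours $\vec a$ on these legs, let $E_U(\vec a)$ be the space of lifts of this map to $E$ with boundary $\vec a$. If $U$ and $V$ lie on opposite sides of a common leg $e$, the Segal condition gives an associative composition
$$E_U(\vec a,b)\times E_V(b,\vec c)\to E_{U\cup V}(\vec a,\vec c).$$
Call $f\in E_U(\vec a,b)$ *universal at $e$* if composing with $f$ is an equivalence $E_V(b,\vec c)\to E_{U\cup V}(\vec a,\vec c)$ for all such $V$, including $V=e$, and all $\vec c$.

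For any root $s$, these are the operation spaces and compositions of $E_s$. The operation spaces of $(T,s)$ are empty or contractible. So (2) becomes:

> $E_s\to(T,s)$ is cocartesian if and only if, for every subtree $U$, each colouring of its $s$-inputs extends to an element of $E_U$ that is universal at the $s$-output.

Suppose $E\in\mathbb M(T)$. Then $E_r$ is cocartesian, being a pullback of $u^*E$. Write $A_e$ and $F_U$ for its ∞-categories and multifunctors. Let $v$ be a vertex with $r$-output $o$ and an $r$-input $e$. Fix $b\in A_o$ and colours $\vec a$ on the other inputs.

The restriction of $E$ to the star of $v$, rooted at $e$, is also a pullback of $u^*E$, hence cocartesian. So some $f\in E_v(\vec a,g,b)$ induces equivalences
$$A_e(x,g)\simeq E_v(\vec a,x,b)\simeq A_o(F_v(\vec a,x),b)$$
for all $x$. Thus $F_v(\vec a,-)$ has a right adjoint, and $E_r\in\mathbb A(T,r)$.

Conversely, suppose $E_r\in\mathbb A(T,r)$. By Lemma 2(b), we must show that $(E_S)_s$ is cocartesian for every $S\to T$ and every root $s$ of $S$. With the root induced from $r$, the pullback $E_S$ again lies in $\mathbb A$. So we may assume $S=T$.

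It now suffices to show that for every subtree $U$ and every leg $e$ of $U$, each colouring of the other legs extends to an element universal at $e$. If $U$ is an edge, take an identity. If $e$ is the $r$-output of $U$, use that $E_r$ is cocartesian.

Otherwise $e$ is an $r$-input. Let $b$ be the colour of the $r$-output $o$, and let $\vec a$ be the remaining colours. The presheaf
$$x\mapsto E_U(\vec a,x,b)\simeq A_o(F_U(\vec a,x),b)$$
on $A_e$ is representable, say by $f\in E_U(\vec a,g,b)$. Let $V$ lie on the other side of $e$, with colours $\vec c$ on its other legs. Then $e$ is the $r$-output of $V$, so there is an $h\in E_V(\vec c,x)$ universal at $e$. Associativity gives a commutative square
$$\begin{array}{ccc}A_e(x,g)&\xrightarrow{\ f\circ-\ }&E_U(\vec a,x,b)\\ {\scriptstyle-\circ h}\downarrow&&\downarrow{\scriptstyle-\circ h}\\ E_V(\vec c,g)&\xrightarrow{\ f\circ-\ }&E_{U\cup V}(\vec a,\vec c,b).\end{array}$$
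The top map is an equivalence by the choice of $f$. The vertical maps are equivalences by the universality of $h$. So the bottom map is an equivalence, and $f$ is universal at $e$. ∎

By Proposition 3, the equivalences (1) restrict to $u^*\mathbb M\simeq\mathbb A$. Each $u^*\mathbb M_k\simeq\mathbb A_k$ is an ∞-operad, so $\mathbb M$ is a cyclic double ∞-operad. This is the first assertion of Theorem A.

**Proof of Theorem B.** By descent, $\mathbb M(B)$ is the full subcategory of $\mathcal P(\Upsilon)_{/B}$ on those $E$ with $E_T\in\mathrm{Fib}(T)$ for all $T\to B$. It contains $\mathrm{Fib}(B)$.

Conversely, let $E$ lie in this subcategory. The pullback of $u^*E$ along any $(T,r)\to u^*B$ is $(E_T)_r$, which lies in $\mathbb L(T,r)$. By Lemma 2(b), $u^*E\to u^*B$ is a cocartesian fibration of ∞-operads. So $E\in\mathrm{Fib}(B)$. The identification is compatible with pullback in $B$. ∎

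## 4. The cyclic action is the mates correspondence

An orientation of $\eta$ identifies $\Upsilon_{/\eta}$ with $\Delta$, and $\mathbb M(\eta)$ with $\mathrm{Cat}$. Reversing the orientation reverses simplices. So the involution is $A\mapsto A^{op}$.

Let $\mathrm{Prof}_I\to\mathrm{Cat}^I$ be the cartesian fibration classified by $(A_i)\mapsto\mathcal P(\prod_iA_i)$. A morphism $((A_i),P)\to((A'_i),P')$ consists of functors $H_i:A_i\to A'_i$ and a map $\varphi:P\to(\prod H_i)^*P'$.

**Proposition 4.** *The ∞-category of cyclic ∞-operads over $\star_I$ is $\Sigma_I$-equivariantly equivalent to $\mathrm{Prof}_I$. Under this equivalence, $\mathbb M(\star_I)$ is the full subcategory of those $P$ that are representable in each variable separately.*

*Proof.* Orient all legs towards the vertex. A tree over $\star_I$ is either a linear tree mapping into one leg, or the star with $k_i$ bivalent vertices inserted on leg $i$. So $\Upsilon_{/\star_I}$ consists of $I$ copies of $\Delta$ and one copy of $\Delta^I$. The only further morphisms go from $[k]$ in the $i$-th copy to $([k_j])_j$, and they are the maps $[k]\to[k_i]$.

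A presheaf on this category is therefore a family of simplicial spaces $A_i$, together with an $I$-fold simplicial space $Z$ over their external product. Equivalently, $Z$ is a presheaf on $\prod_i\Delta_{/A_i}$.

Locality says that each $A_i$ is a complete Segal space, and that the last-vertex maps induce equivalences
$$Z_{\vec k}\simeq Z_{\vec 0}\times_{\prod(A_i)_0}\prod(A_i)_{k_i}.$$
The second condition says that the presheaf $Z$ inverts the maps preserving last vertices. Localization commutes with finite products. So by (F4), such a $Z$ is the same as a presheaf $P$ on $\prod A_i$. These identifications are natural in the $A_i$ and in bijections of $I$, which gives the first claim.

We have $P(\vec a)=E_{\star_I}(\vec a)$. An element is universal at leg $i$ exactly when it represents $P$ in the $i$-th variable. The second claim now follows from Proposition 3. ∎

Let $P$ be representable in each variable. It determines functors $F_i:\prod_{j\ne i}A_j\to A_i^{op}$ with
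$$P(\vec a)\simeq A_i(a_i,F_i(\hat a_i)),$$
where $\hat a_i$ omits $a_i$. Rooting the star at $i$ gives the vertical 1-cell $F_i$.

By the Yoneda lemma, a morphism $\varphi$ over $(H_i)$ is equivalent, for each $i$, to a transformation
$$\alpha_i:F'_i\circ\textstyle\prod_{j\ne i}H_j\Rightarrow H_i^{op}\circ F_i .$$
This is the 2-cell seen from the root $i$.

Fix all variables except $i$ and $j$. Then $F_i$ and $F_j$ give an adjunction $L\dashv G$ between $A_j$ and $A_i^{op}$, and likewise we have $L'\dashv G'$. The counit $\varepsilon_b:LGb\to b$ and the identity of $Gb$ are the same element of $P$. Applying $\varphi$ to this element shows that $\alpha_j:H_jGb\to G'H_ib$ is the transpose of
$$L'H_jGb\xrightarrow{\alpha_i}H_iLGb\xrightarrow{H_i\varepsilon}H_ib .$$
So $\alpha_j$ is the mate of $\alpha_i$, exactly as multivariable mates are defined in [CGR].

For ordinary categories, these are the cells and the cyclic action of $\mathbb M\mathbf{Adj}_R$ in [CGR], and both compositions are pasting. Their left-handed version is obtained by taking opposite categories. This completes the proof of Theorem A. ∎

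## 5. Maximality and uniqueness

Let $\mathcal I$ be a small ∞-category, and put $\mathbb U(i)=\mathcal P(\mathcal I)_{/i}$. For a functor $\mathbb X:\mathcal I^{op}\to\widehat{\mathrm{Cat}}$, a *pointed embedding* is a natural transformation $\mathbb X\to\mathbb U$ whose components are fully faithful and have the terminal object in their image.

**Lemma 5.** *The space $\mathrm{Emb}(\mathbb X)$ of pointed embeddings is empty or contractible.*

*Proof.* Let $y$ be the Yoneda embedding and let $\pi:\mathcal C\to\mathcal I$ be the cartesian fibration of $\mathbb X$. The cartesian fibration of $\mathbb U$ is the comma ∞-category $\mathcal U=\mathcal P(\mathcal I)\downarrow y$. Pointed embeddings span a full subcategory of
$$\mathrm{Fun}_{/\mathcal I}(\mathcal C,\mathcal U)\simeq\mathrm{Fun}(\mathcal C,\mathcal P(\mathcal I))_{/y\pi}.$$
It suffices to show that the mapping space between any two of them, $\sigma\to y\pi$ and $\sigma'\to y\pi$, is contractible.

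Use the first to regard $\mathcal C$ as a full subcategory of $\mathcal U$. Then $\sigma(E\to i)=E$, and $t(i)=\mathrm{id}_i$ defines a section $t$ of $\pi$. We have
$$\mathrm{Map}_{\mathcal C}(t(j),(E\to i))\simeq E(j).$$
Every presheaf is the colimit of the representables mapping to it. Hence $\sigma$ is the pointwise left Kan extension of $\sigma t=y$ along $t$, and so
$$\mathrm{Map}_{/y\pi}(\sigma,\sigma')\simeq\mathrm{Map}_{/y}(y,\sigma't).$$
The object $t(i)$ is terminal in its fibre, and a pointed embedding preserves fibrewise terminal objects. So $\sigma't\to y$ is an equivalence, and the right-hand side is contractible. ∎

**Proof of Theorem C.** Let $B$ be the terminal presheaf on $\Upsilon$ or, in the planar case, the presheaf of planar structures. The unrooted and rooted indexing categories are then $\Upsilon_{/B}$ and $\Upsilon_{/B\times R}$. On both, $\mathbb U(T)=\mathcal P(\Upsilon)_{/T}$. By (1), the inclusion $\mathbb F\subset\mathbb L\subset u^*\mathbb U$ is a pointed embedding.

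Let $(\mathbb Y,\ \xi:u^*\mathbb Y\simeq\mathbb F)$ be a cyclic structure. Descent gives
$$\mathrm{Emb}(\mathbb Y)\simeq\lim_{T\to B}\mathrm{Emb}(\mathbb Y|_{\Upsilon_{/T}}).$$
Each term is nonempty, because we can choose a root of $T$ and use $\xi$. By Lemma 5 each term is contractible, and hence so is the limit. Thus $\mathbb Y$ is equivalent to a full subfunctor $\mathbb F'\subset\mathbb U$ containing the terminal objects.

By Lemma 5 again, the restriction of this embedding to rooted trees agrees with the embedding given by $\xi$. So $u^*\mathbb F'=\mathbb F$ as subfunctors. This determines $\mathbb F'$, since every tree has a root.

For $E\in\mathbb F'(T)$, every pullback $(E_S)_s$ lies in $\mathbb F\subset\mathbb L$. Lemma 2(b) then gives $E\in\mathbb M(T)$. So a cyclic structure exists only in the stated case, and its underlying functor is then equivalent to $\mathbb F'$.

Conversely, if such an $\mathbb F'$ exists, it is a cyclic structure. By the above, the space of cyclic structures is the fibre of $B\mathrm{Aut}(\mathbb F')\to B\mathrm{Aut}(\mathbb F)$. Composition with the inclusion identifies $\mathrm{Aut}(\mathbb F')$ with a nonempty union of components of $\mathrm{Emb}(\mathbb F')$. So $\mathrm{Aut}(\mathbb F')$ is contractible by Lemma 5. The same applies to $\mathrm{Aut}(\mathbb F)$, so the fibre is contractible. ∎

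## 6. Cyclic commutative algebras

Let $Y$ be a cyclic ∞-operad, with involution $(-)^*$. A map $R\to Y$ is a commutative algebra $A$ in $u^*Y$; write $\mu$ for its multiplication. Let $\star_1$ be the one-legged star, oriented towards its vertex. A point of $\mathrm{Map}(R,Y)\times_{Y(\eta)}Y(\star_1)$ is such an algebra together with a one-legged operation $\tau$ on $A$. The two-legged operation $\tau\circ\mu$ is then a morphism $A\to A^*$ of $u^*Y$.

**Proposition 6.** *The restriction map*
$$\mathrm{Map}(*,Y)\to\mathrm{Map}(R,Y)\times_{Y(\eta)}Y(\star_1)$$
*is the inclusion of the components on which $\tau\circ\mu:A\to A^*$ is an equivalence.*

This is an instance of the description of cyclic operads by right modules in [Ste] and [ACP], and the idea is due to those sources. We give a direct proof.

*Proof.* Let $Q(T)$ be the set of orientations of $T$ in which each vertex has at most one outgoing edge. A vertex with no outgoing edge is a *sink*. Counting inner edges shows that, in any subtree, the number of sinks plus the number of outgoing legs is one. So $Q$ is a presheaf containing $R$, and each element outside $R$ is determined by its unique sink.

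*Step 1. The map $\mathrm{Map}(*,Y)\to\mathrm{Map}(Q,Y)$ is the inclusion of the maps sending the bivalent sink to an equivalence.*

In a rooted tree, label an oriented edge $0$ if it points towards the root and $1$ otherwise. This identifies $u^*Q$ with the operad $N$ that has colours $0,1$ and a unique operation $(\epsilon_1,\dots,\epsilon_n)\to\epsilon$ whenever $\sum\epsilon_i\le\epsilon$. The bivalent sink is the arrow $0\to1$.

For a tree $T$ with root $r$, we get
$$\mathrm{Map}(T\times Q,Y)\simeq\mathrm{Map}((T,r)\times N,u^*Y).$$
The projection $q:(T,r)\times N\to(T,r)$ has the section $z=(\mathrm{id},0)$. The arrows $0\to\epsilon$ form a natural transformation $\theta:zq\Rightarrow\mathrm{id}$ of operad maps, and $q\theta$ is the identity.

Therefore $q^*$ and $z^*$ are inverse equivalences between the $(T,r)$-algebras in $u^*Y$ and those $((T,r)\times N)$-algebras that invert all arrows $(e,0)\to(e,1)$. Now pass to spaces of objects and take the limit over $T\in\Upsilon$, using $*=\operatorname{colim}T$ and $Q=\operatorname{colim}(T\times Q)$. This proves Step 1.

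*Step 2. The map $R\sqcup_\eta\star_1\to Q$ induces an equivalence on maps to $Y$.*

The *reduction* of a tree with a sink is obtained by smoothing out all bivalent vertices other than the sink. Let $\mathcal T_m$ be a set of representatives of the rooted trees with $m$ vertices, no unary vertex, and at least one leaf. For $T\in\mathcal T_m$, form $T^\bullet$ by capping the root edge $e$ with a univalent sink. If $m\ge1$, form $T^\circ$ from $T^\bullet$ by contracting $e$. The sink of $T^\circ$ has valence at least two.

Every reduced tree with a sink is isomorphic to exactly one $T^\bullet$ or $T^\circ$. We call the corresponding $m$ the *weight* of any tree with that reduction. The sink-preserving automorphism groups of $T^\bullet$ and $T^\circ$ are both $\Gamma_T=\mathrm{Aut}(T)$.

Let $Q_m$ consist of $R$ and the elements of weight at most $m$. Then $Q_0=R\sqcup_\eta\star_1$. We show by induction on $m\ge1$ that $Q_m$ is a subpresheaf and that
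$$\begin{array}{ccc}\coprod_{T\in\mathcal T_m}(\Lambda^eT^\bullet)_{h\Gamma_T}&\to&Q_{m-1}\\ \downarrow&&\downarrow\\ \coprod_{T\in\mathcal T_m}(T^\bullet)_{h\Gamma_T}&\to&Q_m\end{array}\tag{3}$$
is a pushout. Here the inner horn $\Lambda^eT^\bullet$ is the union of all elementary faces other than $T^\circ$.

The face deleting the cap lies in $R$. Every other face in the horn deletes a top vertex of $T$ or contracts an inner edge of $T$, so it has weight less than $m$. Hence the horn maps into $Q_{m-1}$.

The maps $S\to T^\bullet$ outside the horn are the degeneracies, possibly trivial, followed by an isomorphism onto $T^\bullet$ or onto its face $T^\circ$. They induce elements of $Q(S)$ of weight $m$. Conversely, fix an element of $Q(S)$ of weight $m$. A map inducing it must smooth out exactly the bivalent non-sink vertices. So these maps correspond to the sink-preserving isomorphisms from the reduction to $T^\bullet$ or $T^\circ$, for a unique $T$. They form a $\Gamma_T$-torsor.

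It follows that $Q_m$ is the union of $Q_{m-1}$ and the images of the $T^\bullet$, so it is a subpresheaf. It also follows that, at each $S$, the vertical maps of (3) are inclusions of summands whose complements are identified by the bottom map. So (3) is a pushout.

By (F1) and a choice of root, $Y$ is local for each inner horn. So it is local for the left map of (3), and hence for $Q_0\to\bigcup_mQ_m=Q$. This proves Step 2.

Finally, the bivalent sink is $T^\circ$ for the binary corolla $T$, so its image in $Y$ is $\tau\circ\mu$. The two steps together give the proposition. ∎

**Proof of Theorem D.** Apply Proposition 6 to $\mathbb M_0$ and $\mathbb M_1$. It shows that
$$\mathbb M(*)\to\mathbb M(R)\times_{\mathrm{Cat}}\mathbb M(\star_1)$$
is the inclusion of a subcategory.

By Proposition 3 and Lemma 2(b), $\mathbb M(R)$ is the ∞-category of closed symmetric monoidal ∞-categories and lax symmetric monoidal functors. By Proposition 4, the objects of $\mathbb M(\star_1)$ are pairs $(C,D)$ with $D\in C$, and its morphisms are pairs $(H,\ HD\to D')$.

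For an object $(C,D)$ of the pullback, $\tau\circ\mu$ is the presheaf $(a,b)\mapsto C(a\otimes b,D)$. As a vertical 1-cell it is $[-,D]:C\to C^{op}$. This is an equivalence exactly when $D$ is dualizing.

For a morphism, $\tau\circ\mu$ is the map $C(a\otimes b,D)\to C'(Ha\otimes Hb,D')$. By §4, it is the lax square with components $H[a,D]\to[Ha,D']$. A lax square whose vertical sides are equivalences is equivalent to a morphism in a fibre $\mathrm{Fun}(A,A')$ of $\mathbb L_1\to\mathbb L_0\times\mathbb L_0$. So it is invertible exactly when its components are. The subcategory is therefore $\mathrm{GV}$.

By Theorem B we obtain $\mathrm{Fib}(*)\simeq\mathrm{GV}$. If $E$ corresponds to $(C,D)$, then $u^*E=E\times R$ is the ∞-operad of $C$. Every cyclic structure on that ∞-operad lies in $\mathrm{Fib}(*)$. Taking fibres over it gives the second assertion. ∎

We can describe this $E$ explicitly. The universal one-legged operation $\tau$ on $D$ is a cocartesian nullary operation of $u^*E$. So composing with it gives equivalences
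$$C(a_0\otimes\dots\otimes a_n,D)\simeq E(a_0,\dots,a_n),\tag{4}$$
compatible with permutations and with precomposition. The identity in $E(a,a^*)$ corresponds to a pairing $\mathrm{ev}:a\otimes a^*\to D$. An operation $f:a_1\otimes\dots\otimes a_n\to a_0^*$ then corresponds to $\mathrm{ev}\circ(a_0\otimes f)$. Hence $a^*\simeq[a,D]$, and changing the output of an operation is transposition.

## 7. Symmetric monoidal (∞,2)-categories

We use two results of Johnson-Freyd and Scheimbauer [JS, §§5–7].

1. A symmetric monoidal (∞,2)-category $\mathcal K$ gives a complete Segal object $\mathcal Q_\bullet$ in symmetric monoidal ∞-categories. Here $\mathcal Q_0$ underlies $\mathcal K$, and $\mathcal Q_1$ underlies the oplax arrow category. The objects of $\mathcal Q_1$ are the 1-morphisms of $\mathcal K$, and its morphisms $H_1\to H$ are the triples $(F,\ F',\ HF\Rightarrow F'H_1)$.
2. An object $H:A\to A'$ of $\mathcal Q_1$ is dualizable if and only if $A$ and $A'$ are dualizable and $H$ has a right adjoint.

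**Proof of Theorem E.** Enlarge the universe so that $\mathcal K$ is small. Passing to dualizable objects preserves limits [HA, Proposition 4.6.1.11]. So the full subcategories $\mathcal Q^d_k$ of dualizable objects form a complete Segal object in rigid symmetric monoidal ∞-categories.

In a rigid $C$ the unit is dualizing, and symmetric monoidal functors preserve duals. So $C\mapsto(C,\mathbf 1)$ is a functor from rigid symmetric monoidal ∞-categories to $\mathrm{GV}$. Its component in $\mathbb M(\star_1)$ is obtained by transporting $(*,*)$ along the natural unit map $*\to C$, in the cocartesian fibration $\mathbb M(\star_1)\to\mathrm{Cat}$.

Theorems B and D now give a simplicial cyclic ∞-operad $Z_\bullet$ with $u^*Z_\bullet\simeq\mathcal Q^d_\bullet$. It is a complete Segal object, because $u^*$ detects limits. By (4), the involution on each $Z_k$ is duality in $\mathcal Q_k^d$, and the symmetric groups act by transposition.

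Consider the operations of $Z_0$ that have a right adjoint in $\mathcal K$ for every choice of output. They include the equivalences and are closed under permutations. They are also closed under composition. Indeed, each rooting of a composite is a composite of rootings of its factors, and left adjoints are closed under composition and tensor product. So they form a cyclic suboperad $Z'_0\subset Z_0$.

The full substructure
$$Z'_k=Z_k\times_{Z_0^{k+1}}(Z'_0)^{k+1}$$
is a cyclic double ∞-operad. By the two cited results, it has the stated cells. ∎

For example, take $\mathcal K$ to be presentable stable ∞-categories with colimit-preserving functors, and restrict to the compactly generated ones. This gives the theorem for idempotent-complete stable ∞-categories, exact functors, and multivariable adjunctions between them.

## References

[ACP] K. Arakawa, V. Carmona, F. Pratali, *Relative dendroidal Rezk nerve and applications*, arXiv:2606.11895.

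[AGH] F. Abellán, A. Gagna, R. Haugseng, *Straightening for lax transformations and adjunctions of (∞,2)-categories*, preprint, 2024.

[BZ] N. Blanco, N. Zeilberger, *Bifibrations of polycategories and classical linear logic*, Electron. Notes Theor. Comput. Sci. 352 (2020). See also N. Blanco, arXiv:2305.15139.

[CGR] E. Cheng, N. Gurski, E. Riehl, *Cyclic multicategories, multivariable adjunctions and mates*, J. K-Theory 13 (2014), 337–396; arXiv:1208.4520.

[CM] D.-C. Cisinski, I. Moerdijk, *Dendroidal Segal spaces and ∞-operads*, J. Topol. 6 (2013).

[DH] B. Doherty, P. Hackney, *Models for cyclic infinity operads*, arXiv:2506.15622.

[Ha] R. Haugseng, *On (co)ends in ∞-categories*, J. Pure Appl. Algebra 226 (2022).

[HA] J. Lurie, *Higher Algebra*, 2017.

[HeM] G. Heuts, I. Moerdijk, *Simplicial and Dendroidal Homotopy Theory*, Springer, 2022.

[HHLN] R. Haugseng, F. Hebestreit, S. Linskens, J. Nuiten, *Lax monoidal adjunctions, two-variable fibrations and the calculus of mates*, Proc. London Math. Soc. 127 (2023); arXiv:2011.08808.

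[HiM] V. Hinich, I. Moerdijk, *On the equivalence of Lurie's ∞-operads and dendroidal ∞-operads*, J. Topol. 17 (2024); arXiv:2206.14033.

[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[JS] T. Johnson-Freyd, C. Scheimbauer, *(Op)lax natural transformations, twisted quantum field theories, and "even higher" Morita categories*, Adv. Math. 307 (2017); arXiv:1502.06526.

[MW] L. Müller, L. Woike, *Cyclic framed little disks algebras, Grothendieck–Verdier duality and handlebody group representations*, arXiv:2010.10229.

[Sh] M. Shulman, *The 2-Chu-Dialectica construction and the polycategory of multivariable adjunctions*, Theory Appl. Categ. 35 (2020); arXiv:1806.06082.

[Ste] J. Steinebrunner, *2-dimensional TFTs via modular ∞-operads*, arXiv:2506.22104.

[Str] R. Street, *Frobenius monads and pseudomonoids*, J. Math. Phys. 45 (2004).
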